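\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Lower bounds beyond $5n/2$ on the number of Toffoli gates
in a classical reversible circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lower bounds are proved on the number of Toffoli gates needed for
explicit reversible functions of $n$ bits, when one- and two-bit gates
are free. A test-state argument shows that a simple counter needs
$3n-2\log_2(n+1)-4$ Toffoli gates, even if any number of extra bits in
an unknown state may be borrowed. A second function needs $2.5003\,n$
Toffoli gates for large $n$, even with initialized extra bits and
arbitrary garbage. The largest previous explicit bound was
$5n/2-O(\log n)$. The bound of Popescu, Groisman and Massar for Shannon
compression at $p=0.8$ is also raised, from $0.2332\,n$ to $0.449\,n$.
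\end{abstract}

\maketitle

A classical reversible circuit is also a unitary operator, and its
action on superpositions can reveal how large it has to be. Popescu,
Groisman and Massar \cite{PGM} made this idea quantitative by following
the entanglement of a test state through the circuit. In this Letter we
obtain stronger bounds by following two finer features of a
computation: the denominators of the amplitudes of a test state, and
the bias of the bits produced by nonlinear gates.

A reversible function is a permutation $F$ of $\F_2^n$. We add bit
strings modulo 2 and take logarithms to base 2. All reversible one- and
two-bit gates are affine maps. The Toffoli gate adds the product of two
control bits to a target bit, and is the only source of nonlinearity.

Two conventions about extra bits will be used. A {\it closed} circuit
has no extra bits, or only {\it borrowed} ones, which start in an
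arbitrary state and must be returned to it. One borrowed bit suffices
to realize any $F$ \cite{Shende}. An {\it open} circuit may use any
number of initialized bits and leave garbage in them. The least number
of Toffoli gates in an open circuit is the multiplicative complexity of
$F$, i.e., the least number of AND gates in a Boolean circuit with free
XOR and NOT gates. A lower bound for open circuits holds for closed
circuits too.

Our question is this: {\it how many Toffoli gates can be proved
necessary for a reversible function that is explicit, in the sense of
being computable in polynomial time?}

Counting shows that most permutations need exponentially many
\cite{Maslov}, but it supplies no example. The inequality of \cite{PGM}
bounds the number $N_T$ of Toffoli gates by half the change in
entanglement of a test state, which gives at most $n/2$ on $n$ bits.
Schnorr's degree bound gives at most $n-1$ \cite{Schnorr}. For
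functions with $n$ inputs and $n$ outputs, Boyar and Find reached
$2n-3$ \cite{BF}, and Braulov {\it et al.} have recently reached
$5n/2-O(\log n)$ \cite{Braulov}, with a function that is not
invertible. We know of no larger explicit bound under either
convention. We shall exceed it under both.

We begin with closed circuits. On $W$ bits, borrowed ones included,
take as test states the orthonormal basis
\begin{equation}
|\hat u\rangle=2^{-W/2}\sum_z(-1)^{u\cdot z}|z\rangle,
\qquad u\in\F_2^W .
\end{equation}
In the two-party encoding of \cite{PGM} these are the product states
$|u\rangle_A|u\rangle_B$, so the entanglement used there is the entropy
of the squared amplitudes in this basis. We use the amplitudes
themselves.

Move all affine gates to the end of the circuit. Together they permute
the states $|\hat u\rangle$ up to signs. The $i$th Toffoli gate becomes
an involution $z\mapsto z+a_i(z)b_i(z)\,t_i$, with affine functions
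$a_i,b_i$ and a fixed vector $t_i$. It leaves $|\hat u\rangle$
unchanged if $u\cdot t_i=0$. Otherwise it multiplies the coefficient of
$|z\rangle$ by
\begin{equation}
(-1)^{a_ib_i}=\tfrac12\bigl[1+(-1)^{a_i}+(-1)^{b_i}
-(-1)^{a_i+b_i}\bigr].
\end{equation}
Hence a circuit with $g$ Toffoli gates, run forwards or backwards, has
matrix elements in this basis that are integer multiples of $2^{-g}$.

Denominators of this kind have been used for lower bounds before
\cite{CP,Beverland}, and so has the choice of a parity that avoids many
gates \cite{BF}. The new step is to feed the same test state into {\it
both ends} of the circuit and compare the results in the middle. If $F$
moves few strings, the two results are close but unequal. This forces a
large denominator within half of the circuit.

Suppose that $F$ moves a fraction $\delta$ of all strings, with
$0<\delta<1/2$, and that the displacements $x+F(x)$ span a space of
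dimension $r$. Borrowed bits change neither $\delta$ nor $r$, so we
regard $F$ as acting on all $W$ bits. Let $U$ be its unitary. Let $U_0$
consist of the first $r-1$ Toffoli gates, or of all of them if there
are fewer. Their vectors $t_i$ cannot span the displacements. We can
therefore choose $u$ orthogonal to these $t_i$ but not to every
displacement. Then
\begin{equation}
U_0|\hat u\rangle=|\hat u\rangle,\qquad
U|\hat u\rangle\neq|\hat u\rangle .
\end{equation}
Let $g$ be the number of remaining Toffoli gates. Write $U=U_2U_1U_0$,
where $U_1$ contains $\lceil g/2\rceil$ of them, and $U_2$ contains the
others and the final affine map. We have
\begin{equation}\label{meet}
U_1|\hat u\rangle-U_2^{-1}|\hat u\rangle
=U_2^{-1}(U-1)|\hat u\rangle\neq0 .
\end{equation}

In the basis of test states, every amplitude on the left of
(\ref{meet}) is a multiple of $2^{-\lceil g/2\rceil}$. In the basis
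$|z\rangle$, the vector $(U-1)|\hat u\rangle$ has at most $\delta2^W$
nonzero coefficients, each of modulus $2\cdot2^{-W/2}$, and $U_2^{-1}$
only permutes them. The overlap of the right side with any test state
thus has modulus at most $2\delta$. Some overlap is nonzero, so
\begin{equation}
2^{-\lceil g/2\rceil}\le2\delta .
\end{equation}
It follows that $g>0$, whence $N_T=r-1+g$, and that
$g\ge2\log(1/\delta)-3$. We have proved our first result:
{\it every closed circuit for $F$ satisfies}
\begin{equation}\label{general}
N_T\ge r+2\log(1/\delta)-4 .
\end{equation}

For the Toffoli gate itself $r=1$ and $\delta=1/4$, and (\ref{general})
is exact. Now let $e_1,\dots,e_n$ be the strings with a single 1.
Consider the counter
\begin{equation}\label{counter}
0\to e_1\to e_2\to\cdots\to e_n\to0 ,
\end{equation}
which fixes every other string. It has $r=n$ and $\delta=(n+1)2^{-n}$.
Therefore {\it for $n\ge4$, every closed circuit for the counter
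(\ref{counter}) satisfies}
\begin{equation}\label{three}
N_T\ge3n-2\log(n+1)-4 .
\end{equation}

This argument does not extend to open circuits. Their action is
prescribed only when the extra bits are correctly initialized, so $U$
need not be close to the identity. For them we prove a second result:
{\it there is a family of permutations $F$ of $\F_2^n$, computable and
invertible in polynomial time, such that for all sufficiently large $n$
every open circuit for $F$ satisfies}
\begin{equation}\label{open}
N_T\ge2.5003\,n .
\end{equation}

The proof builds on \cite{Braulov}. There a pair of inputs is chosen so
that about $n$ initial gates become affine and about $n/2$ further
gates take equal values on the two inputs. One more gate is then
charged to each output. We keep the first two steps and improve the
third. For a typical pair, the bits produced by the final gates agree
more often than not, and we shall show that $n$ biased bits are too few
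to produce the outputs of our function.

We need three published results. A {\it flat} means an affine subspace.

(i) For each constant $\lambda>0$ there is a polynomial-time map $s$
from $m$ bits to $\Omega(m)$ bits with the following property
\cite{LZ}. If $z$ is uniform on a flat of dimension at least
$\lambda m$ and $h\ne0$, then $(s(z),s(z+h))$ is within statistical
distance $2^{-\Omega(m)}$ of uniform. This is a directional affine
extractor.

(ii) For constants $0<\kappa<\lambda<1$ there are polynomial-time
computable binary matrices, with $m$ columns and any given number of
rows up to $\kappa m$, indexed by seeds of $O(\log^3m)$ bits, that form
a strong extractor for min-entropy $\lambda m$ with error $1/m$
\cite{RRV}. A proper flat is at distance at least $1/2$ from uniform.
So on any flat of dimension at least $\lambda m$, all but a fraction
$2/m$ of these matrices are onto.

(iii) A polynomial $f$ of odd degree $D$ over $\F_{2^k}$ obeys Weil's
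bound $|\sum_t(-1)^{{\rm Tr}f(t)}|\le(D-1)2^{k/2}$ \cite{LN}.

To define $F$, put $d=\lceil\sqrt n\,\rceil$, $m=n-d$ and
\begin{equation}
j=\lfloor m/4096\rfloor,\qquad \ell=\lceil8.15\,j\rceil .
\end{equation}
Let $k$ be the least integer that is at least $8.06\,j$ and not
divisible by 3. Choose constants with
$8.06<4096\kappa<4096\lambda<8.15$, and keep $d$ output bits of the map
$s$ in (i).

Let $k_0=2\lceil\log n\rceil$. A seed $\sigma\in\F_2^d$ specifies a
$k\times m$ matrix as follows. One part of $\sigma$ selects $k-k_0$
rows from (ii). Another part selects a point of $\F_{2^{k_0}}$, and the
last $k_0$ rows evaluate at this point the polynomial whose
coefficients are the input bits. By Gaussian elimination, choose an
invertible $m\times m$ matrix $A_\sigma$ such that the span of its
first $k$ rows contains all these rows. Write $t_\sigma(x)\in\F_{2^k}$
for the first $k$ bits of $A_\sigma x$.

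Given a flat $V$ of dimension at least $\ell$ and a vector $h\neq0$,
call $\sigma$ {\it good} if $t_\sigma(h)\ne0$ and $t_\sigma$ takes at
least $2^{k-k_0}$ values on $V$. A nonzero polynomial of degree below
$m$ has fewer than $m$ roots. Together with (ii), this shows that all
but a fraction $O(1/n)$ of the seeds are good.

For $t\in\F_{2^k}$ and $v\in\F_2^{m-k}$ let
\begin{equation}
P(t,v)=(t^7,\;v+R(t)),
\end{equation}
where $R(t)$ consists of the first $m-k$ bits of
$(t^{11},t^{15},t^{19},\dots)$. Since 3 does not divide $k$, 7 does not
divide $2^k-1$, so $P$ is a permutation. Our function is
\begin{equation}
F(x,\sigma)=\bigl(P(A_{\sigma+s(x)}\,x),\;\sigma+s(x)\bigr).
\end{equation}
The second output identifies the matrix. The first then yields $x$, and
hence $\sigma$. Thus $F$ is a permutation, and both directions take
polynomial time. From now on we set the second input to zero and keep
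only the first output, $G(x)=P(A_{s(x)}x)$.

The exponents in $P$ make its differences nearly unbiased. Fix
$\tau\ne0$, and let $Q(t)=P(t+\tau,0)+P(t,0)$. For nonzero
$u\in\F_2^m$,
\begin{equation}
u\cdot Q(t)={\rm Tr}\sum_{e=7,11,\dots}
\gamma_e\bigl[(t+\tau)^e+t^e\bigr],
\end{equation}
where the $\gamma_e$ are not all zero and the exponents are bounded
independently of $n$. Take the largest $e$ with $\gamma_e\neq0$. As
$e\equiv3\pmod4$, the coefficient of $t^{e-2}$ is
$\gamma_e\tau^2\ne0$. The identity ${\rm Tr}(y^2)={\rm Tr}(y)$ lets us
replace each nonconstant term of even degree by one of odd degree at
most $(e-1)/2<e-2$. So (iii) applies with $D=e-2$, giving
\begin{equation}\label{bias}
\Bigl|2^{-k}\sum_t(-1)^{u\cdot Q(t)}\Bigr|\le\beta,
\qquad \beta=O(2^{-k/2}).
\end{equation}

Suppose now that an open circuit for $G$ has at most $N_1+N_2+J$
Toffoli gates, where
\begin{equation}\label{blocks}
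\begin{gathered}
N_1=m-\ell,\qquad N_2=\lfloor m/2\rfloor-d,\\
J=m+\lfloor9.4\,j\rfloor .
\end{gathered}
\end{equation}
This total is $(5/2+1.25/4096)n-O(\sqrt n)$, which exceeds $2.5003\,n$
for large $n$. It is therefore enough to derive a contradiction. Add
idle gates until the total is reached, and divide the gates, in order,
into blocks of sizes $N_1$, $N_2$ and $J$.

Let $a_i(x),b_i(x)$ now be the control values of gate $i$ on input $x$,
and let $y_i=a_ib_i$. Every bit in the circuit is an affine function of
$x$ and of the earlier products $y_i$. Call a function {\it early} if
it is affine in $x$ and the products of the first block. Each control
in the second block is an early function plus a sum of preceding
products of that block. Collect these $2N_2$ early functions in a
vector $T(x)$. Then $T(x)$ determines all products of the second block.

Let $\Omega$ be the set of ordered pairs $(x,x')$ with $T(x)=T(x')$ and
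$s(x)=s(x')$. The map $(T,s)$ takes at most $2^{m-d}$ values, so
$|\Omega|\ge2^{m+d}$. The pairs with $x=x'$ thus form at most a
fraction $2^{-d}$ of $\Omega$. For any function $f$ write
$\Delta f=f(x)+f(x')$.

Draw a pair uniformly from $\Omega$. Given the common value of $(T,s)$,
its members are independent and identically distributed. The controls
$(a_i,b_i)$ have four possible values, so $\Delta a_i=\Delta b_i=0$
with probability at least $1/4$. The average of
$(-1)^{\Delta(y_i+\mu a_i+\nu b_i)}$ over $\mu,\nu\in\F_2$ equals 1 on
this event and 0 off it. For each gate of the third block we can
therefore fix $\mu_i,\nu_i$ such that, with
\begin{equation}
y_i'=y_i+\mu_ia_i+\nu_ib_i,\qquad \eta_i=\Delta y_i',
\end{equation}
the mean of $(-1)^{\eta_i}$ on $\Omega$ is at least $1/4$. The same
then holds for the average over the third block,
\begin{equation}
S=\frac1J\sum_i(-1)^{\eta_i}.
\end{equation}
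The change from $y_i$ to $y_i'$ is triangular. Hence $G=c+c'+My'$,
where $c$ is early, $c'$ is a function of $T$, and $M$ is a fixed
$m\times J$ binary matrix. On $\Omega$ this gives
\begin{equation}\label{diff}
\Delta G=\Delta c+M\eta .
\end{equation}

We next divide the pairs into classes on which $\Delta c$ is constant,
using the construction of a flat through two points from
\cite{Braulov}. Let $T(x)=T(x')$ and $h=x+x'\ne0$. For each gate of the
first block take the line in $\F_2^2$ through $(a_i,b_i)(x)$ and
$(a_i,b_i)(x')$. If these points coincide, take the line through them
on which the first coordinate is constant. Let $V$ be the set of inputs
whose control values lie on all these lines.

Each line is given by one affine equation, and the product of the two
coordinates is affine on it. By induction along the gates, $V$ is a
flat of dimension at least $m-N_1=\ell$ on which all early functions
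are affine. It contains $x$ and $x'$. Thus $V+h=V$, and each early
function has the same difference on all pairs $(z,z+h)$ with $z\in V$.
All these pairs consequently have $\Delta T=0$, share the same
$\Delta c$, and select the same lines. The sets $\{(z,z+h):z\in V\}$
therefore partition the pairs of distinct inputs with equal $T$.

The part of such a class that lies in $\Omega$ splits into pieces
\begin{equation}
Y_\sigma=\{z\in V:\ s(z)=s(z+h)=\sigma\}.
\end{equation}
By (i), $|Y_\sigma|=(1+o(1))4^{-d}|V|$, uniformly in $V$, $h$ and
$\sigma$. The pieces whose seed is not good for $(V,h)$ thus make up a
fraction $o(1)$ of $\Omega$. Since $|S|\le1$, some piece with a good
seed has mean $S$ at least $1/4-o(1)$. A constant fraction of that
piece has $S\ge0.249$.

Let $z$ be uniform on this part of the piece, and denote expectation
over $z$ by $\langle\cdot\rangle$. Put $t=t_\sigma(z)$ and
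$\tau=t_\sigma(h)\neq0$. Each value of $t$ has probability at most
$\Lambda2^{-k}$, where $\Lambda=O(4^d2^{k_0})=2^{o(n)}$. Both members
of the pair $(z,z+h)$ use the matrix $A_\sigma$, so $\Delta G$ equals
$Q(t)$ plus a constant. Equation (\ref{diff}) becomes
\begin{equation}\label{syndrome}
Q(t)=c_0+M\eta
\end{equation}
for a fixed vector $c_0$.

It remains to show that (\ref{bias}), (\ref{syndrome}) and $S\ge0.249$
are incompatible. This is a statement of the same kind as the rigidity
of small-bias sets \cite{AC}, and we prove the form we need. Let $\rho$
be the rank of $M$. By (\ref{syndrome}), $Q(t)$ lies in a fixed flat of
dimension $\rho$ for at least a fraction $1/\Lambda$ of all
$t\in\F_{2^k}$. Expanding the indicator of that flat in characters and
using (\ref{bias}) bounds this fraction by $2^{\rho-m}+\beta$. Hence
$\rho\ge m-o(n)$.

For $B\in\F_2^J$ let $\chi_B=(-1)^{B\cdot\eta}$, and let $K_i$ be the
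average of $\chi_B$ over all $B$ of Hamming weight $i$. Then $K_0=1$
and $K_1=S$. Flipping a random coordinate of $B$ gives the Krawtchouk
recurrence
\begin{equation}
SK_i=\frac iJ\,K_{i-1}+\Bigl(1-\frac iJ\Bigr)K_{i+1}.
\end{equation}
For $i<j$ we have $i/J\le2^{-12}$, and $0.249-2^{-12}/0.248>0.248$.
Induction therefore gives $K_{i+1}\ge0.248\,K_i>0$, so
\begin{equation}\label{low}
\langle K_j\rangle\ge0.248^{\,j}\ge2^{-2.012j}.
\end{equation}

For an upper bound, sort the vectors of weight $j$ into the
$2^{J-\rho}$ cosets of the row space of $M$. Let a coset $C$ contain
$n_C$ of them. They can be written $B=B_C+M^{\top}u_B$, with $B_C$
fixed and the $u_B$ distinct. By (\ref{syndrome}), the sum over these
$n_C$ vectors satisfies
\begin{equation}
\Bigl|\sum_B\chi_B\Bigr|
=\Bigl|\sum_B(-1)^{u_B\cdot(Q(t)+c_0)}\Bigr| .
\end{equation}
For uniform $t$, the mean square of the right side is at most
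$n_C+\beta n_C^2$, by (\ref{bias}). For our distribution of $t$ this
bound is multiplied by $\Lambda$. The mean of the left side is thus at
most $\sqrt\Lambda(\sqrt{n_C}+\sqrt\beta\,n_C)$. Summing over cosets
with the Cauchy--Schwarz inequality, we find
\begin{equation}
\langle K_j\rangle\le\sqrt\Lambda\,
\biggl[2^{(J-\rho)/2}\binom Jj^{-1/2}+\sqrt\beta\,\biggr].
\end{equation}
Here $J-\rho\le9.4j+o(n)$ and $k\ge8.06j$. Stirling's formula gives
$\binom Jj\ge(4095j)^j/j!\ge2^{13.44j-o(n)}$. Therefore
\begin{equation}
\langle K_j\rangle\le2^{o(n)}\bigl(2^{-2.02j}+2^{-2.015j}\bigr).
\end{equation}
Since $j$ grows linearly with $n$, this contradicts (\ref{low}) for
large $n$. The bound (\ref{open}) is proved.

We turn finally to the example treated in \cite{PGM}. A Shannon
compressor is a permutation of $\F_2^n$ that maps each string of weight
$pn$ to a string supported on the first
$L=\lceil\log\binom n{pn}\rceil$ positions. For $p=0.8$ the bound
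$0.2332\,n$ was found there numerically, and an analytical proof was
attributed to Buhrman. A better bound follows by combining the
elimination of gates through parities \cite{BF} with the fact that $g$
Toffoli gates produce polynomials of degree at most $g+1$
\cite{Schnorr}.

Negate the inputs, so that the strings to be compressed have weight
$w=n/5$. Let $q$ be the power of 2 with $w<q\le2w$. For a polynomial
$f$ over $\F_2$ of degree at most $w$ and a string $y$ of weight $w+q$,
\begin{equation}\label{lucas}
f(y)=\sum_{x\subset y,\ |x|=w}f(x),
\end{equation}
where strings are identified with their supports. Indeed, a monomial of
degree $i\le w$ supported in $y$ is counted $\binom{q+w-i}{w-i}$ times
on the right. This number is odd by Lucas' theorem. (The same
periodicity underlies a lemma of Heged\H{u}s \cite{Hegedus}.)

Put $g=\max(0,N_T-w+1)$. Among the parities of the last $n-L$ outputs,
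at least $n-L-g$ independent ones involve none of the last $g$
products. They are computed by at most $w-1$ Toffoli gates, so they
have degree at most $w$. They vanish on all inputs of weight $w$, and
by (\ref{lucas}) also on all inputs of weight $w+q$. The compressor
thus maps the latter inputs injectively into a subspace of dimension at
most $L+g$, so $g\ge\log\binom n{w+q}-L$. Since $0.4n<w+q\le0.6n$,
this is positive for large $n$. With $H$ the binary entropy, {\it every
open or closed circuit for such a compressor satisfies}
\begin{equation}
N_T\ge\bigl[0.2+H(0.4)-H(0.2)\bigr]n-O(\log n),
\end{equation}
which exceeds $0.449\,n$ for large $n$.

To summarize, comparing the forward and backward evolution of one test
state shows that an elementary counter needs $3n-O(\log n)$ Toffoli
gates in the absence of initialized extra bits. Exploiting the bias of
the last gates shows that an explicit permutation has multiplicative
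complexity at least $2.5003\,n$. The second gain is small, but it
raises the leading constant $5/2$ of \cite{Braulov} with no restriction
on the circuit. We do not know whether $3n$ can be reached when
initialized bits are allowed, and neither argument improves the
single-output bound $3n/2-O(\log n)$ of \cite{Braulov}.

\end{document}
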